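\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Submodular Independent Sets in Elimination Graphs:\\
Short Proofs and Deterministic Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud gave $\Omega(\frac1k)$-approximations for maximizing a
non-negative submodular function over the independent sets of a $k$-perfectly
orientable graph, and faster ones for inductively $k$-independent graphs. We give
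short, self-contained proofs of both of their main theorems, with the same or
better ratios. For $k$-perfectly orientable graphs, one recurrence replaces the
multilinear relaxation, the two continuous greedy algorithms and contention
resolution. For inductively $k$-independent graphs, one charging argument covers
monotone and non-monotone functions together. Beyond the definition of
submodularity, the proofs use one elementary sampling lemma, which we prove, and
the fact that linear programs can be solved in polynomial time.

The resulting algorithms are all deterministic. This answers two questions of
Chekuri and Quanrud.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G=(V,E)$ is \emph{independent} if it spans no edge.
The maximum weight independent set problem (MWIS) is very hard to approximate in
general. It becomes much easier when the edges can be directed so that no
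out-neighborhood contains a large independent set. The following two classes
formalize this condition. Throughout, $k\ge1$ is an integer and $n=|V|\ge 1$.

\begin{definition}[\cite{AADK02,YB12}]
$G$ is \emph{inductively $k$-independent} if $V$ has an ordering in which every
independent set contains at most $k$ later neighbors of each vertex.
\end{definition}

\begin{definition}[\cite{KT14}, in the more general form used in \cite{CQ23}]
$G$ is \emph{$k$-perfectly orientable} if it has an orientation in which every
independent set contains at most $k$ out-neighbors of each vertex.
\end{definition}

Directing edges forward shows that the first class lies in the second. Chordal
graphs, and so interval graphs, are inductively $1$-independent, and line graphs
are inductively $2$-independent. MWIS has a $\frac1k$-approximation in the first
class \cite{AADK02,YB12} and a $\frac1{2k}$-approximation in the second
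\cite{KT14}. As in \cite{CQ23}, the ordering or orientation is part of the input.

\subsection{Independent sets with a submodular objective}

For $f:2^V\to\mathbb{R}_+$ write $f_X(v)=f(X+v)-f(X)$. The function $f$ is
\emph{submodular} if $f_X(v)\ge f_Y(v)$ whenever $X\subseteq Y$ and $v\notin Y$,
and \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$. In this paper, as
in \cite{CQ23}, $f$ is non-negative and submodular, has $f(\emptyset)=0$, and is
given by a value oracle. The task is to find an independent set whose value is
close to $\opt$, the largest value of $f$ on an independent set.

\medskip\noindent\emph{Motivation and related work:}
Feldman \cite{Fel13} studied this problem for interval graphs. Chekuri and Quanrud
\cite{CQ23} proved two main theorems for the classes above.

Their first theorem, for $k$-perfectly orientable graphs, gives the ratio
$\frac1{k+1}(1+1/k)^{-k}$ for monotone $f$ and $\frac1{e(k+1)}$ for general $f$,
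with high probability. Its proof designs a contention resolution scheme and then
invokes three substantial results: the analysis of continuous greedy
\cite{CCPV11}, that of measured continuous greedy \cite{FNS11}, and the rounding
theorem for monotone contention resolution schemes \cite{CVZ14}.

Their second theorem, for inductively $k$-independent graphs, gives the ratio
$1/(k+1+2\sqrt k)$ for monotone $f$ deterministically, and $1/(2k+1+\sqrt{8k})$
for general $f$ in expectation, with $O(n)$ oracle calls and linear time. It
builds on the streaming matching algorithm of Levin and Wajc \cite{LW21}. The
non-monotone case has its own randomized algorithm, analyzed by conditioning on
the algorithm's decisions and then optimizing two parameters.

We know of no other proofs of these theorems. For the special case of monotone
streaming matching, a better ratio was recently obtained by a considerably more
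involved randomized algorithm \cite{HMY26}.

\subsection{Results}

We prove both theorems of \cite{CQ23} in a stronger form.

\begin{theorem}\label{thm:orient}
For $k$-perfectly orientable graphs, a deterministic polynomial-time algorithm
finds an independent set of value at least
\[
\frac{1}{k+1}\cdot\frac{1}{(1+1/k)^k}\,\opt\quad\text{if $f$ is monotone,}
\qquad\text{and}\qquad
\frac{1}{e(k+1)}\,\opt\quad\text{in general.}
\]
\end{theorem}

The algorithm keeps a distribution over at most $2n+1$ partial solutions. In each
round, a linear program (LP) picks the best distribution that is one move away and
meets two constraints per vertex. The analysis observes that a random move toward
an optimum solution is feasible for this LP. No fractional solution is rounded,
and nothing is estimated by sampling.

Keeping an explicit distribution small through extreme points is an idea of
Buchbinder and Feldman \cite{BF18}. The rule that a vertex yields to its
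out-neighbors comes from the contention resolution scheme of \cite{CQ23}. Our
random move is in the spirit of random greedy \cite{BFNS14} and of the Poisson
processes for matroids in \cite{GKSS26,KOSS26}. In particular, \cite{KOSS26} also
drops elements on purpose to handle non-monotone functions.

\begin{theorem}\label{thm:induct}
For inductively $k$-independent graphs, a deterministic combinatorial algorithm
finds an independent set of value at least
\[
\frac{1}{k+1+2\sqrt k}\,\opt\quad\text{if $f$ is monotone,}
\qquad\text{and}\qquad
\frac34\cdot\frac{1}{k+1+2\sqrt k}\,\opt\quad\text{in general.}
\]
It makes $O(n)$ oracle calls and otherwise takes $O(n+|E|)$ time.
\end{theorem}

The second ratio exceeds $1/(2k+1+\sqrt{8k})$ for every $k\ge1$, since
\[
3(2k+1+\sqrt{8k})-4(k+1+2\sqrt k)=2k-1+(6\sqrt2-8)\sqrt k>0 .
\]
The algorithm runs $\ell$ stacks that compete for the vertices. For $\ell=1$ it is
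the monotone algorithm of \cite{CQ23}, which descends from
\cite{AADK02,YB12,LW21}, and our argument condenses the one given there. The new
point is that the same charging argument works for $\ell=4$ at no loss, and this
replaces the entire randomized analysis. Growing disjoint solutions in place of
sampling is a known device for greedy algorithms \cite{Kuh19,HCCW20,FHK23}.

\begin{remark}
Chekuri and Quanrud asked for deterministic algorithms in $k$-perfectly orientable
graphs, and for deterministic $\Omega(\frac1k)$-approximations for non-monotone
$f$ in the two classes. Theorems~\ref{thm:orient} and~\ref{thm:induct} provide
both.
\end{remark}

\medskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} proves the sampling lemma. Section~\ref{sec:orient}
proves Theorem~\ref{thm:orient} and Section~\ref{sec:induct} proves
Theorem~\ref{thm:induct}; the two can be read in either order.
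Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\textbf{Marginal values.}
Given an ordering of $V$, let $X_{<v}=\{u\in X:u<v\}$. Adding elements one at a
time and using submodularity gives
\begin{align}
f(Y)&\ge\sum_{v\in Y}f_{X_{<v}}(v)
&&\text{for $Y\subseteq X$, with equality if $Y=X$,}\label{eq:lower}\\
f(X\cup Y)&\le f(X)+\sum_{v\in Y\setminus X}f_X(v)
&&\text{for all $X,Y$.}\label{eq:upper}
\end{align}
For a vector $y$ indexed by vertices we write $y(X)=\sum_{v\in X}y_v$.

\medskip\noindent\textbf{Random sets.}
The next lemma is known. It follows from the convexity of the Lov\'asz extension
\cite{Lov83}, has a familiar special case in \cite{BFNS14}, and is stated in this
form in \cite{KOSS26}. It assumes no independence.

\begin{lemma}\label{lem:sample}
Let $X\subseteq V$ and $p,q\in[0,1]$. Suppose a random set $Z$ contains each
vertex of $X$ with probability at least $p$, and each other vertex with
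probability at most $q$. Then $\E f(Z)\ge(p-q)f(X)$.
\end{lemma}

\begin{proof}
We may assume $p>q$ and $X\neq\emptyset$. Order $V$ as $u_1,\dots,u_n$ so that
$z_i=\Pr[u_i\in Z]$ is non-increasing. Put $z_{n+1}=0$ and
$V_i=\{u_1,\dots,u_i\}$, so that $X=V_{|X|}$. Apply \eqref{eq:lower} to
$Z\subseteq V$ and take expectations:
\[
\E f(Z)\ge\sum_{i=1}^n z_i\bigl(f(V_i)-f(V_{i-1})\bigr)
=\sum_{i=1}^n(z_i-z_{i+1})f(V_i).
\]
All terms of the last sum are non-negative, and term $i=|X|$ is at least
$(p-q)f(X)$.
\end{proof}

\section{Approximating via Small Distributions}\label{sec:orient}

Let $G$ be $k$-perfectly orientable, and let $N^+(u)$ be the set of out-neighbors
of $u$. A \emph{state} is a pair $(S,A)$ of disjoint vertex sets such that no arc
goes from $S\cup A$ to $S$. In particular $S$ is independent. We think of $S$ as
the current solution and of $A$ as the vertices still available. To \emph{delete}
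a vertex is to remove it from both sets. There are two kinds of \emph{move}, and
each turns a state into a state.
\begin{itemize}
\item \emph{Insert} $v\in A$: transfer $v$ from $A$ to $S$, and delete all
in-neighbors of $v$.
\item \emph{Discard} $u\in V$: delete $u$.
\end{itemize}
The algorithm has $m=2n$ rounds, with step sizes
$0<\eps_1,\dots,\eps_m\le\frac1{(k+1)n}$ that we fix later. Let
$\sigma_0=\tau_0=1$ and
\[
\sigma_t=(1-k\eps_t)\,\sigma_{t-1},\qquad
\tau_t=(1-(k+1)\eps_t)\,\tau_{t-1}.
\]
The algorithm is given in Figure~\ref{fig:lp}.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\texttt{small-distribution}$(G,f,k,\eps_1,\dots,\eps_m)$
\begin{enumerate}
\item Let $\mu_0$ be the distribution concentrated on the state $(\emptyset,V)$.
\item For $t=1,\dots,m$:
\begin{enumerate}
\item List the states reachable in at most one move from the support of
$\mu_{t-1}$.
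\item Over distributions $\mu$ on this list, maximize $\E_\mu f(S)$ subject to
\begin{equation}\label{eq:lp}
\Pr\nolimits_\mu[u\in S\cup A]=\sigma_t\quad\text{and}\quad
\Pr\nolimits_\mu[u\in A]\ge\tau_t\quad\text{for all }u\in V.
\end{equation}
Let $\mu_t$ be an optimal extreme point of this LP.
\end{enumerate}
\item Return the most valuable $S$ among the states in the support of $\mu_m$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm for $k$-perfectly orientable graphs.}\label{fig:lp}
\end{figure}

Note that $\mu_0$ satisfies \eqref{eq:lp} for $t=0$. Let
$\phi_t=\E_{\mu_t}f(S)$. Then $\phi_0=0$, and the output has value at least
$\phi_m$.

\begin{lemma}\label{lem:round}
The LP in each round $t$ is feasible, and
\[
\phi_t\ge(1-(k+1)\eps_t)\,\phi_{t-1}+\eps_t\,\tau_{t-1}\,\opt .
\]
If $f$ is monotone, this holds with $\sigma_{t-1}$ in place of $\tau_{t-1}$.
\end{lemma}

\begin{proof}
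Let $T$ be an optimum independent set and write $\eps=\eps_t$. Draw $(S,A)$ from
$\mu_{t-1}$ and make at most one move, chosen as follows:
\begin{itemize}
\item insert $v$ with probability $\eps$, for each $v\in T\cap A$;
\item discard $u$ with probability $\eps\,(k-|N^+(u)\cap T\cap A|)$, for each
$u\in V$.
\end{itemize}
These numbers are non-negative because $T$ is independent, and their sum is at
most $\eps(k+1)n\le1$. Call the resulting state $(S',A')$.

\emph{Feasibility.} Condition on $(S,A)$. A vertex is deleted when it is discarded
or one of its out-neighbors is inserted, which has probability exactly $k\eps$. It
is itself inserted with probability at most $\eps$. Hence a vertex of $S\cup A$
stays in $S'\cup A'$ with probability $1-k\eps$, and a vertex of $A$ stays in $A'$
with probability at least $1-(k+1)\eps$. No vertex enters $S\cup A$. So the
distribution of $(S',A')$ satisfies \eqref{eq:lp}, and therefore
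$\phi_t\ge\E f(S')$.

\emph{Value.} Condition again on $(S,A)$, and let $Z=S\cup(T\cap A)$. If $v$ is
inserted, then $f(S')\ge f(S\cap S')+f_S(v)$ by submodularity. If nothing is
inserted, then $S'=S\cap S'$. By Lemma~\ref{lem:sample} with $q=0$, followed by
\eqref{eq:upper},
\[
\E[f(S')\mid S,A]\ \ge\ (1-k\eps)f(S)+\eps\sum_{v\in T\cap A}f_S(v)
\ \ge\ (1-(k+1)\eps)f(S)+\eps f(Z).
\]
Now average over $(S,A)$. By \eqref{eq:lp} for round $t-1$, the set $Z$ contains
each $u\in T$ with probability $\sigma_{t-1}$, and each $u\notin T$ with
probability $\Pr[u\in S]\le\sigma_{t-1}-\tau_{t-1}$. Lemma~\ref{lem:sample} gives
$\E f(Z)\ge\tau_{t-1}f(T)$. If $f$ is monotone, the same lemma applied to
$Z\cap T$ gives $\E f(Z)\ge\E f(Z\cap T)\ge\sigma_{t-1}f(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Both choices of step sizes below satisfy
$\eps_t\le\frac1{km}\le\frac1{(k+1)n}$.

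For general $f$ take $\eps_t=\frac1{(k+1)m}$, so that $\tau_t=(1-1/m)^t$. By
Lemma~\ref{lem:round} and induction,
$\phi_t\ge\frac{t}{(k+1)m}(1-1/m)^{t-1}\,\opt$. Hence
\[
\phi_m\ge\frac{(1-1/m)^{m-1}}{k+1}\,\opt\ge\frac{\opt}{e(k+1)}.
\]

For monotone $f$, Lemma~\ref{lem:round} and induction give
$\phi_t\ge(\sigma_t-\tau_t)\,\opt$, because
\[
(1-(k+1)\eps_t)(\sigma_{t-1}-\tau_{t-1})+\eps_t\sigma_{t-1}=\sigma_t-\tau_t .
\]
Take $\eps_t=\frac1{km+k+t}$. The products telescope:
\[
\frac{\tau_m}{\sigma_m}=\prod_{t=1}^m\frac{km+t-1}{km+t}=\frac k{k+1},
\qquad
\sigma_m=\prod_{t=1}^m\frac{km+t}{km+k+t}
=\prod_{i=1}^k\frac{km+i}{(k+1)m+i}\ge\Bigl(\frac k{k+1}\Bigr)^k .
\]
So $\phi_m\ge\frac{\sigma_m}{k+1}\,\opt\ge\frac1{k+1}(1+1/k)^{-k}\,\opt$.

It remains to bound the running time. Each LP has $2n+1$ constraints besides
non-negativity, so $\mu_t$ is supported on at most $2n+1$ states. Each list
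therefore has at most $(2n+1)^2$ states, and there are $O(n^3)$ oracle calls in
all. The constraint matrix is $0/1$, and $\sigma_t,\tau_t$ are rationals with
$O(n\log(2kn))$ bits. An optimal extreme point can thus be computed in polynomial
time \cite{GLS88}.
\end{proof}

\section{Competing Stacks for Inductively $k$-Independent Graphs}\label{sec:induct}

Let $G$ be inductively $k$-independent, and let $B_v$ be the set of neighbors of
$v$ that precede $v$ in the given ordering. Put
$\rho=(1+\sqrt k)^2=k+1+2\sqrt k$, and let $\ell$ be an integer with
$1\le\ell\le\rho$. The algorithm in Figure~\ref{fig:stacks} keeps $\ell$ disjoint
stacks. Each stacked vertex $u$ has a price $y_u$, which a later neighbor must pay
to join the same stack. A new vertex goes to the stack where its marginal value
exceeds this payment by the most.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
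\texttt{competing-stacks}$(G,f,k,\ell)$
\begin{enumerate}
\item Start with empty stacks $S_1,\dots,S_\ell$.
\item For each vertex $v$ in order:
\begin{enumerate}
\item Choose $j$ to maximize the \emph{surplus} $f_{S_j}(v)-y(B_v\cap S_j)$.
\item If this surplus is positive, set
\[
g_v=f_{S_j}(v),\qquad s_v=g_v-y(B_v\cap S_j),\qquad y_v=s_v+g_v/\sqrt k,
\]
and push $v$ onto $S_j$. Otherwise set $s_v=0$.
\end{enumerate}
\item For each $j$, start with $\hat S_j=\emptyset$, scan $S_j$ from top to
bottom, and add to $\hat S_j$ each vertex that has no neighbor already in
$\hat S_j$.
\item Return the most valuable of the independent sets
$\hat S_1,\dots,\hat S_\ell$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm for inductively $k$-independent graphs.}\label{fig:stacks}
\end{figure}

From now on $S_j$ denotes the final contents of stack $j$, and
$S=S_1\cup\dots\cup S_\ell$. By induction along the ordering, every $v\in S$ has
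$g_v\ge s_v>0$ and $y_v>0$. By \eqref{eq:lower}, $f(S_j)=g(S_j)$ and
$f(\hat S_j)\ge g(\hat S_j)$.

\begin{lemma}\label{lem:pop}
For each $j$, $y(S_j)\le(1+1/\sqrt k)\,f(\hat S_j)$.
\end{lemma}

\begin{proof}
Every vertex of $S_j\setminus\hat S_j$ lies in $B_v$ for some $v\in\hat S_j$.
Hence
\[
y(S_j)\le\sum_{v\in\hat S_j}\bigl(y_v+y(B_v\cap S_j)\bigr)
=(1+1/\sqrt k)\,g(\hat S_j)\le(1+1/\sqrt k)\,f(\hat S_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:charge}
For every independent set $T$,
$\sum_{j=1}^\ell f(S_j\cup T)\le(k+\sqrt k)\,y(S)$.
\end{lemma}

\begin{proof}
When $v$ was processed, its surplus on every stack was at most $s_v$. By
submodularity, $f_{S_j}(v)\le y(B_v\cap S_j)+s_v$ whenever $v\notin S_j$. Apply
\eqref{eq:upper} to each $S_j\cup T$ and sum over $j$:
\[
\sum_{j=1}^\ell f(S_j\cup T)\le g(S)+\sum_{v\in T}y(B_v\cap S)
+(\ell-1)\,s(S\cap T).
\]
We bound the contribution of each $u\in S$ to the right side. If $u\notin T$, then
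$u\in B_v$ for at most $k$ vertices $v\in T$, so $u$ contributes at most
$g_u+ky_u\le(\sqrt k+k)\,y_u$. If $u\in T$, then $u\in B_v$ for no $v\in T$. Since
$\ell-1\le k+2\sqrt k$ and $s_u\le g_u$, it contributes
\[
g_u+(\ell-1)s_u\le(1+\sqrt k)\,g_u+(k+\sqrt k)\,s_u=(k+\sqrt k)\,y_u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induct}]
Let $T$ be an optimum independent set and let $\hat S$ be the output. Since
$(k+\sqrt k)(1+1/\sqrt k)=\rho$, the two lemmas give
\[
\frac1\ell\sum_{j=1}^\ell f(S_j\cup T)\le\rho\,f(\hat S).
\]
For monotone $f$ take $\ell=1$; the left side is then at least $f(T)$. For general
$f$, note that the stacks are disjoint. So for a uniformly random $j$, the set
$S_j\cup T$ contains each vertex outside $T$ with probability at most $1/\ell$. By
Lemma~\ref{lem:sample}, the left side is at least $(1-1/\ell)f(T)$. Take $\ell=4$,
which is allowed because $\rho\ge4$.

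If we store the current values $f(S_j)$, the algorithm makes $\ell$ oracle calls
per vertex and $\ell$ more at the end. It scans each adjacency list at most once
in step~2 and at most once in step~3. Counting arithmetic operations at unit cost,
the remaining time is $O(\ell n+|E|)$.
\end{proof}

\begin{remark}
With $\ell=\lfloor\rho\rfloor$ we have $\rho\ell/(\ell-1)<\rho+2$. So $O(kn)$
oracle calls give a deterministic $1/(k+3+2\sqrt k)$-approximation for general
$f$.
\end{remark}

\section{Concluding Remarks and Open Problems}\label{sec:concl}

Our proofs recover the two main theorems of \cite{CQ23} in full. They do not yield
the contention resolution schemes or the low-adaptivity algorithms that arise as
by-products there, and they do not address its preemptive greedy algorithm. Two
questions seem natural.
\begin{itemize}
\item Can the LP in Figure~\ref{fig:lp} be replaced by a simple combinatorial
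rule? This would give the combinatorial algorithm for $k$-perfectly orientable
graphs sought in \cite{CQ23}.
\item For $k=1$ and monotone $f$, both algorithms have the guarantee $1/4$. Whether
this can be improved, even for interval graphs, is a question from \cite{CQ23}
that our arguments leave open.
\end{itemize}

\end{document}
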